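\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Cont{{\rm Cont}}
\def\supp{{\rm supp}\,}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of Chekanov's dichotomy]{A short proof of Chekanov's dichotomy in contact topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosen and Zhang proved that the Shelukhin-Chekanov-Hofer pseudo-metric on the orbit of a closed connected $n$-dimensional submanifold of a $(2n+1)$-dimensional contact manifold is a metric unless it is zero. We give a short proof of this theorem in its full generality. The tools are flows of vector fields, a partition of unity and the inverse function theorem. We need no fragmentation lemma, no limits in the contactomorphism group and no local normal forms. The same argument shows that the pseudo-metric is zero for every such submanifold which is not Legendrian, and it recovers the parametrized version of this fact due to Dimitroglou Rizell and Sullivan.
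\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Chekanov discovered in \cite{Che00} that an invariant pseudo-metric on the Hamiltonian orbit of a closed connected Lagrangian submanifold cannot be degenerate without being zero. For Hofer's pseudo-metric, Usher extended this to all closed connected half-dimensional submanifolds (Corollary 2.7 in \cite{Ush15}), and Rosen and Zhang \cite{RZ20} carried the result over to contact topology. The purpose of this paper is to simplify the proof of their theorem.

Throughout, $(M^{2n+1},\xi=\ker\alpha)$ is a contact manifold, possibly non-compact, and contact isotopies are compactly supported. Submanifolds are embedded and have no boundary. The word {\it closed} means closed as a subset, so it covers the compact case. Shelukhin's norm \cite{She17} of $\phi\in\Cont_0(M,\xi)$ is
\[ \|\phi\|_\alpha=\inf_{\phi_H^1=\phi}\int_0^1\max_M|H_t|\,dt, \]
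where $\phi_H^t$ is the isotopy generated by the contact Hamiltonian $H$.

\begin{dfn}(cf. Definition 1.7 in \cite{RZ20}) For a closed subset $N\subset M$, put $\cL(N)=\{\phi(N)\,|\,\phi\in\Cont_0(M,\xi)\}$. The {\it Shelukhin-Chekanov-Hofer pseudo-metric} on $\cL(N)$ is
\[ \delta_\alpha(L_1,L_2)=\inf\{\|\phi\|_\alpha\,|\,\phi(L_1)=L_2\}. \]
We write $L_1\sim L_2$ when $\delta_\alpha(L_1,L_2)=0$.
\end{dfn}

Here is the result to be proved.

\begin{theorem}\label{dic}(Theorem 1.10 and Proposition 8.6 in \cite{RZ20}) If $N\subset M^{2n+1}$ is a closed connected $n$-dimensional submanifold, then one of the following holds.
\begin{itemize}
\item[(1)] $\delta_\alpha\equiv0$ on $\cL(N)$.
\item[(2)] $\delta_\alpha$ is non-degenerate on $\cL(N)$, and $N$ is Legendrian.
\end{itemize}
\end{theorem}

\begin{remark} Both alternatives occur among Legendrian submanifolds. The second holds whenever $M$ is compact (Theorem 1.5 in \cite{DRS21}), and examples of the first are given in \cite{Can23} and \cite{Nak23}. For compact Legendrian $N$, the dichotomy also follows from Chekanov's original argument, see Lemma 7 in \cite{Can23}. That argument does not cover a general $N$, whose stabilizer need not act transitively on $N$.
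\end{remark}

As in \cite{RZ20}, the proof is organized around Usher's rigid locus, which we write in the following form.

\begin{dfn}(cf. Definition 4.1 in \cite{Ush14} and Definition 1.8 in \cite{RZ20}) The {\it rigid locus} of a closed subset $N\subset M$ is the closed set
\[ R_N=\bigcap_{L\sim N}L\ \subset\ N. \]
\end{dfn}

Theorem \ref{dic} is a direct consequence of two propositions, both proved in Section \ref{sec-rl}.

\begin{prop}\label{open} If $N$ is a closed $n$-dimensional submanifold, then $R_N$ is open in $N$, and $T_xN\subset\xi_x$ for every $x\in R_N$.
\end{prop}

\begin{prop}\label{empty} If $N$ is a closed subset with $R_N=\emptyset$, then $\delta_\alpha\equiv0$ on $\cL(N)$.
\end{prop}

This plan is due to Usher, and so is the idea of filling a neighborhood in $R_N$ by flows of functions that vanish on $N$ (Corollaries 2.5 and 2.6 in \cite{Ush15}). The simplification lies in the three steps which take up the work in Sections 8 and 9 of \cite{RZ20}.

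\begin{itemize}
\item[(i)] In \cite{RZ20}, Proposition \ref{empty} is deduced from the contact fragmentation lemma \cite{Ban97,Ryb10}. We never factor a contactomorphism. We only use that two maps which agree on some $L\sim N$ send $N$ to equivalent sets.
\item[(ii)] To see that a function $F$ vanishing on $N$ moves $N$ a distance zero, the proof of Proposition 8.5 in \cite{RZ20} approximates its flow in Shelukhin's norm. This involves the closure of the stabilizer of $N$, a second use of fragmentation, and an estimate with conformal factors. We observe that $\ep\sin(F/\ep)$ moves $N$ {\it exactly} as $F$ does.
\item[(iii)] The two local models and the three types of coordinate functions in Section 9.1 of \cite{RZ20} are replaced by one rank count. This count also shows that $N$ is Legendrian in case (2), so no separate argument with coisotropic submanifolds is needed.
\end{itemize}

Two of our devices have close relatives. The partial sums of a partition of unity that we use for (i) are also the starting point of the usual proof of fragmentation. The function in (ii) is a variant of the familiar trick of truncating a Hamiltonian away from the moving submanifold (cf. \cite{LS94} and Proposition 1.2 in \cite{Ush15}). No result from the papers cited above is used in our proofs.

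Finally, the argument applies to parametrized submanifolds with no extra work. The following statement is due to Dimitroglou Rizell and Sullivan (Section 2.3 in \cite{DRS24}). They derive it from their stronger Theorem B, whose proof uses fragmentation and a case analysis.

\begin{theorem}\label{param} Let $N$ be as in Theorem \ref{dic}, and assume that it is not Legendrian. Then for every $\phi\in\Cont_0(M,\xi)$,
\[ \inf\{\|\psi\|_\alpha\,|\,\psi|_N=\phi|_N\}=0. \]
\end{theorem}

\section{Contact preliminaries and notations}\label{sec-prelim}

Let $R_\alpha$ be the Reeb vector field of $\alpha$. The contact vector field $X_F$ of a function $F$ is defined by
\begin{equation}\label{cvf}
\alpha(X_F)=F,\qquad i_{X_F}d\alpha=dF(R_\alpha)\,\alpha-dF.
\end{equation}
In particular, $X_F(x)$ depends only on $F(x)$ and $dF_x$. Evaluating the second equation on $X_F$ gives $dF(X_F)=dF(R_\alpha)F$. Thus $F$ satisfies a homogeneous linear differential equation along each trajectory of $X_F$, and so
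\begin{equation}\label{zero}
\text{the flow of $X_F$ preserves the set $\{F=0\}$.}
\end{equation}

By a {\it contact Hamiltonian} we mean a smooth function $H:\R\times M\to\R$ which vanishes outside $\R\times K$ for some compact $K\subset M$. The flow of $X_{H_t}$ starting from the identity at $t=0$ is denoted by $\phi_H^t$. Every contact isotopy supported in a compact set has this form, and $\Cont_0(M,\xi)$ is the group of all the maps $\phi_H^t$.

\begin{lemma}\label{inv} The relation $\sim$ is an equivalence relation on $\cL(N)$. If $L_1\sim L_2$ and $\psi\in\Cont_0(M,\xi)$, then $\psi(L_1)\sim\psi(L_2)$.
\end{lemma}

\begin{proof} The quantity $\int\max_M|H_t|\,dt$ is unchanged when an isotopy is reparametrized or run backwards, and it is additive under concatenation. Hence $\delta_\alpha$ is a pseudo-metric, which gives the first claim. Next, write $\psi^*\alpha=e^g\alpha$, where $g$ has compact support. The isotopy $\psi\phi_H^t\psi^{-1}$ is generated by $\alpha(\psi_*X_{H_t})=(e^gH_t)\circ\psi^{-1}$. Therefore $\delta_\alpha(\psi(L_1),\psi(L_2))\leq\max_M e^g\cdot\delta_\alpha(L_1,L_2)$.
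\end{proof}

\begin{remark} For compact $N$ the convention on supports is harmless. Multiplying $H$ by a cut-off function equal to $1$ near the trace of the moving submanifold changes neither its motion nor increases $|H|$. So allowing isotopies with arbitrary support gives the same $\cL(N)$ and the same $\delta_\alpha$.
\end{remark}

\section{Rigid locus}\label{sec-rl}

If $\phi(N)\sim N$, then by Lemma \ref{inv} the map $\phi$ permutes the sets $L\sim N$, so it preserves their intersection:
\begin{equation}\label{pres}
\phi(N)\sim N\quad\Longrightarrow\quad\phi(R_N)=R_N.
\end{equation}

\subsection{Proof of Proposition \ref{open}}

The following lemma supplies maps to which \eqref{pres} applies.

\begin{lemma}\label{sine} If $F\in C_c^\infty(M)$ vanishes on $N$, then $\phi_F^1(N)\sim N$.
\end{lemma}

\begin{proof} For $\ep>0$, let $F_\ep=\ep\sin(F/\ep)\in C_c^\infty(M)$. At every point of $\{F=0\}$ we have $F_\ep=F$ and $dF_\ep=dF$, hence $X_{F_\ep}=X_F$. By \eqref{zero}, the trajectories of $X_F$ starting on $N$ stay in $\{F=0\}$, so they are also trajectories of $X_{F_\ep}$. Thus $\phi^1_{F_\ep}=\phi_F^1$ on $N$, and $\delta_\alpha(N,\phi_F^1(N))\leq\max_M|F_\ep|\leq\ep$.
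\end{proof}

\begin{proof}[Proof of Proposition \ref{open}] Let $x\in R_N$. Since $N$ has codimension $n+1$, there are $n+1$ functions in $C_c^\infty(M)$ which vanish on $N$ and have linearly independent differentials at $x$. Let $V$ be their span. By Lemma \ref{sine} and \eqref{pres}, the smooth map
\[ \Phi(F)=\phi_F^1(x),\qquad F\in V, \]
takes values in $R_N\subset N$. We regard it as a map $V\to N$ with $\Phi(0)=x$. Since $\Phi(tF)=\phi_F^t(x)$, its differential at the origin is $d\Phi_0(F)=X_F(x)$.

If $X_F(x)=0$, then $dF_x$ is a multiple of $\alpha_x$ by \eqref{cvf}. As $F\mapsto dF_x$ is injective on $V$, the kernel of $d\Phi_0$ has dimension at most one. So $d\Phi_0$ has rank at least $n$, that is, it maps $V$ onto $T_xN$. By the inverse function theorem, $\Phi(V)\subset R_N$ contains a neighborhood of $x$ in $N$. Moreover, $\alpha(X_F(x))=F(x)=0$ for all $F\in V$, so $T_xN\subset\xi_x$.
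\end{proof}

\subsection{Proof of Proposition \ref{empty}}

The idea is to pass from the zero Hamiltonian to a given one in finitely many steps, each of which does not affect some $L\sim N$ for a short time.

\begin{proof}[Proof of Proposition \ref{empty}] Let $H$ be any contact Hamiltonian, vanishing outside $\R\times K$ with $K$ compact. We claim that there is $\tau>0$ such that
\begin{equation}\label{short}
\phi_H^t(N)\sim N\quad\text{for }|t|<\tau.
\end{equation}
Since $R_N=\emptyset$, the open sets $M\setminus L$ with $L\sim N$ cover $M$. So we can choose $L_1,\dots,L_k\sim N$ and $\rho_j\in C_c^\infty(M\setminus L_j)$ with $\rho_1+\dots+\rho_k=1$ on $K$. Let $\phi_j^t$ be the isotopy generated by
\[ H^j=(\rho_1+\dots+\rho_j)H,\qquad 0\leq j\leq k, \]
so that $\phi_0^t={\rm id}$ and $\phi_k^t=\phi_H^t$.

The compact set $\supp\rho_j$ is disjoint from the closed set $L_j$. Hence there is $\tau>0$ such that $\phi_j^t(L_j)$ avoids $\supp\rho_j$ for all $|t|<\tau$ and $1\leq j\leq k$. Outside $\supp\rho_j$ we have $H^j=H^{j-1}$, so uniqueness of trajectories gives $\phi_j^t=\phi_{j-1}^t$ on $L_j$ for $|t|<\tau$. By Lemma \ref{inv},
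\begin{equation}\label{chain}
\phi_j^t(N)\ \sim\ \phi_j^t(L_j)\ =\ \phi_{j-1}^t(L_j)\ \sim\ \phi_{j-1}^t(N).
\end{equation}
Combining these relations for $j=1,\dots,k$ proves \eqref{short}.

Now fix $s\in\R$, and apply \eqref{short} to the contact isotopy $t\mapsto(\phi_H^s)^{-1}\phi_H^{s+t}$. By Lemma \ref{inv}, we get $\phi_H^{s+t}(N)\sim\phi_H^s(N)$ for small $|t|$. So the equivalence class of $\phi_H^s(N)$ is locally constant in $s$, hence constant, and $\phi_H^1(N)\sim N$. Since $H$ was arbitrary, $\delta_\alpha\equiv0$.
\end{proof}

\section{Dichotomy}

\subsection{Proof of Theorem \ref{dic}}

\begin{proof}[Proof of Theorem \ref{dic}] The set $R_N$ is closed, and it is open in $N$ by Proposition \ref{open}. Since $N$ is connected, $R_N=\emptyset$ or $R_N=N$. In the first case, (1) holds by Proposition \ref{empty}.

In the second case, $N$ is Legendrian by Proposition \ref{open}, and \eqref{pres} says that $N$ is equivalent only to itself. By Lemma \ref{inv}, the same is then true of every element of $\cL(N)$. So $\delta_\alpha$ is non-degenerate, and (2) holds.
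\end{proof}

\subsection{Proof of Theorem \ref{param}}

The point is that the two equalities of flows obtained in Section \ref{sec-rl} hold pointwise.

\begin{proof}[Proof of Theorem \ref{param}] Let $\iota:N\to M$ be the inclusion. For embeddings $e_1,e_2$ in the orbit of $\iota$, write $e_1\approx e_2$ if $\inf\{\|\psi\|_\alpha\,|\,\psi\circ e_1=e_2\}=0$. By the proof of Lemma \ref{inv}, this is an equivalence relation which is invariant under $\Cont_0(M,\xi)$. Hence the closed set
\[ R=\bigcap_{e\approx\iota}e(N)\subset N \]
is preserved by every $\phi$ with $\phi\circ\iota\approx\iota$. By the proof of Lemma \ref{sine}, this includes $\phi_F^1$ whenever $F|_N=0$. The proof of Proposition \ref{open} therefore applies to $R$ word for word. Since $N$ is connected and not Legendrian, $R=\emptyset$.

Now repeat the proof of Proposition \ref{empty} with $L_j=e_j(N)$, where $e_j\approx\iota$. The chain \eqref{chain} becomes
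\[ \phi_j^t\circ\iota\ \approx\ \phi_j^t\circ e_j\ =\ \phi_{j-1}^t\circ e_j\ \approx\ \phi_{j-1}^t\circ\iota, \]
and the last paragraph of that proof gives $\phi_H^1\circ\iota\approx\iota$ for every $H$.
\end{proof}

\begin{remark} Avoiding local models has a further benefit. Section 9.1 in \cite{RZ20} takes $N$ to be a coordinate subspace in a Darboux chart, which cannot be arranged at every point. For example, the curve $t\mapsto(t,0,t^2)$ in $(\R^3,\ker(dz-y\,dx))$ is tangent to $\xi$ only at $t=0$, while each coordinate axis is everywhere tangent or everywhere transverse to $\xi$. Only first-order information at one point is really needed there, and the rank count in the proof of Proposition \ref{open} provides it for every $N$.
\end{remark}

\end{document}
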